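\documentclass[11pt]{amsart}

\usepackage{amssymb,esint}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teoM}{Main Theorem}
\newtheorem*{coroM}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}


\title[Widely degenerate problems: a short proof]{A short proof of Lipschitz regularity\\ for some widely degenerate problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that local minimizers of
\[
\sum_{i=1}^N \frac1p\int (|u_{x_i}|-\delta_i)^p_+\, dx+\int f\, u\, dx,\qquad \delta_1,\dots,\delta_N\ge 0,
\]
are locally Lipschitz, for every $N\ge 2$ and $p\ge 2$. The argument uses ellipticity in one direction only and involves no iteration. It needs only $f\in L^q_{loc}$ with $q>N$, the assumption conjectured by Bousquet, Brasco and Julin.
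\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\mathbb{R}^N$ be open, with $N\ge 2$. Given $2\le p<\infty$, numbers $\delta_1,\dots,\delta_N\ge 0$ and $f\in L^{p'}_{loc}(\Omega)$, where $p'=p/(p-1)$, we study the functional
\begin{equation}
\label{F}
\mathfrak{F}(u;\Omega')=\sum_{i=1}^N \int_{\Omega'} \frac{(|u_{x_i}|-\delta_i)_+^p}{p}\,dx+\int_{\Omega'} f\, u\,dx,\qquad u\in W^{1,p}_{loc}(\Omega),\ \Omega'\Subset\Omega.
\end{equation}
It comes from models of congested transport, see \cite{BC}. Its Euler--Lagrange equation is
\begin{equation}
\label{equation}
\sum_{i=1}^N \left((|u_{x_i}|-\delta_i)_+^{p-1}\, \frac{u_{x_i}}{|u_{x_i}|}\right)_{x_i}=f.
\end{equation}
Ellipticity in the direction $x_i$ is lost when $|u_{x_i}|<\delta_i$, however large the other derivatives are. The same happens at $u_{x_i}=0$ when $\delta_i=0$ and $p>2$. The degeneracy set is thus unbounded, and the theory of equations which resemble the $p-$Laplacian for large gradients does not apply.
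\par
Brasco and Carlier \cite{BC} showed that $\nabla u$ has every finite local summability if $f$ is bounded. Boundedness of $\nabla u$ has been obtained by three methods.
\vskip.2cm
The first is {\it Bernstein's method}. It was used by Ural'tseva and Urdaletova \cite{UU} when all the $\delta_i$ vanish. Bousquet, Brasco and Julin \cite[Theorem B]{BBJ} used it for arbitrary $\delta_i$, with $p\ge 4$ and $f\in W^{1,\infty}_{loc}$.
\par
The second is the {\it doubling of variables} for viscosity solutions. With it, Demengel \cite{De} treated all $p>2$ and $f\in L^\infty_{loc}$, when all the $\delta_i$ vanish.
\par
The third is {\it Moser's iteration}. In \cite[Theorem A]{BBJ} it is combined with Troisi's inequality to cover $N=2$, $p\ge 2$ and $f\in W^{1,p'}_{loc}$. Bousquet, Brasco, Leone and Verde \cite{BBLV} then reached all $N\ge 2$ and $p\ge 2$, for $f\in W^{1,h}_{loc}$ with $h>N/2$. Their theorem contains both results of \cite{BBJ} and is the closest to ours. Its proof rests on Caccioppoli inequalities coupling two components of the gradient. These are first iterated finitely many times. They are then fed into a Moser scheme, whose exponents are linked by interpolation and by a further iteration on the radii. The same strategy is followed in the recent extension to Orlicz growth by Lee, Ok and Stroffolini \cite{LOS}.

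\subsection{Main results}
We prove the following.

\begin{teoM}
Let $N\ge 2$, $p\ge 2$ and $f\in L^q_{loc}(\Omega)$ for some $q>N$. Then every local minimizer $U\in W^{1,p}_{loc}(\Omega)$ of $\mathfrak{F}$ is locally Lipschitz in $\Omega$.
\end{teoM}

\begin{coroM}[Theorems A and B of \cite{BBJ}]
Local minimizers of $\mathfrak{F}$ are locally Lipschitz in each of the following cases:
\begin{itemize}
\item[(A)] $N=2$, $p\ge 2$ and $f\in W^{1,p'}_{loc}(\Omega)$;
\item[(B)] $N\ge 2$, $p\ge 4$ and $f\in W^{1,\infty}_{loc}(\Omega)$.
\end{itemize}
\end{coroM}

Indeed, in case (A) the Sobolev embedding gives $f\in L^{2p'}_{loc}(\Omega)$, with $2\,p'>2=N$. In case (B), $f$ is locally bounded. The Lipschitz regularity statement of \cite{BBLV} also follows from the Sobolev embedding. The sufficiency of $f\in L^q_{loc}$, $q>N$, was conjectured in the introduction of \cite{BBJ}, see also \cite{BBLV,De}. To our knowledge it had not been proved.
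\vskip.2cm
Here is the idea of the proof. Where $u_{x_1}$ is large, equation \eqref{equation} is elliptic in the direction $x_1$. Hence the usual Caccioppoli inequality for a truncation $w$ of $u_{x_1}$ controls $w_{x_1}$. It does not control the other derivatives of $w$, and the hard part of \cite[Theorem A]{BBJ} and of \cite{BBLV} consists in recovering them.
\par
{\it We do not estimate these derivatives at all.} In an a priori estimate, we can work around a point where the gradient is almost maximal. After scaling, $u$ is Lipschitz there with a universal constant. Now the integral of $u_{x_1}$ on a segment parallel to the $x_1-$axis is an increment of $u$, so it changes little when the segment is moved sideways. This substitute for transversal regularity gives the Nash-type inequality
\begin{equation}
\label{nashintro}
\int w^2\,dx\le C\left(\int w\,dx\right)^\frac1N\int |w_{x_1}|\,dx,
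\end{equation}
in which only $w_{x_1}$ appears. Together with the Caccioppoli inequality, \eqref{nashintro} yields a first order differential inequality in the truncation level. One integration concludes the argument. No derivative of $f$ is needed, since $f$ is only ever multiplied by $w_{x_1}$.
\vskip.2cm
We are not aware of an earlier occurrence of \eqref{nashintro}, whose form recalls the inequality of \cite{Na}. The other ingredients are known. The regularization of the problem and the comparison of two minimizers follow the plan of \cite[Section 2]{BBJ}, with a different approximating functional. Truncations and level sets go back to De Giorgi \cite{DG}, and the differential inequality is of the kind used in \cite[Chapter 2]{LU}. Truncating a directional derivative at a level comparable to the supremum of the gradient is familiar from \cite{Di} and \cite{CF}. Selecting a point by maximizing a distance-weighted quantity is a standard device.
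\par
Apart from basic facts on Sobolev spaces, we quote only the De Giorgi--Nash theorem for linear uniformly elliptic equations. It serves to show that the approximating solutions are $C^1$, and its constants do not enter the estimate.

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains the approximation scheme. In Section \ref{sec:energy} we prove the Caccioppoli inequality and \eqref{nashintro}, and we combine them. The Main Theorem is proved in Section \ref{sec:proof}. Some elementary facts on the integrands are checked in Appendix \ref{sec:A}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Definitions and basic results}
We write $B_r(y)$ for the open ball of center $y$ and radius $r$, and $\fint_E$ for the average over $E$. As in \cite{BBJ}, we set
\[
g_i(t)=\frac1p\,(|t|-\delta_i)_+^p,\qquad \delta=1+\max_i\delta_i.
\]
The function $g_i'$ is a primitive of
\[
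g_i''(t)=\begin{cases}(p-1)\,(|t|-\delta_i)^{p-2},& \mbox{if } |t|\ge \delta_i,\\ 0,&\mbox{if } |t|<\delta_i,\end{cases}
\]
where $0^0=1$. With this convention, the case $p=2$ needs no separate treatment.
\par
Throughout, $f\in L^q_{loc}(\Omega)$ with $N<q<\infty$, which is no restriction. Since $p'\le 2<q$, we have $f\in L^2_{loc}(\Omega)\subset L^{p'}_{loc}(\Omega)$. A function $U\in W^{1,p}_{loc}(\Omega)$ is a {\it local minimizer} if $\mathfrak{F}(U;\Omega')\le\mathfrak{F}(U+\eta;\Omega')$ for all open $\Omega'\Subset\Omega$ and all $\eta\in W^{1,p}_0(\Omega')$.
\par
The following classical statement combines the energy estimate with the De Giorgi--Nash theorem, see \cite[Theorem 8.24]{GT}.

\begin{teo}
\label{teo:DGN}
Let $B''\Subset B'$ be balls, let $b_1,\dots,b_N$ be measurable with $0<\lambda_1\le b_i\le \lambda_2$, and let $F\in L^q(B';\mathbb{R}^N)$ with $q>N$. If $v\in W^{1,2}(B')$ is a weak solution of $\sum_i (b_i\,v_{x_i})_{x_i}=\mathrm{div}\,F$, then
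\[
\|v\|_{W^{1,2}(B'')}+\|v\|_{C^{0,\alpha}(B'')}\le C\,\Big(\|v\|_{L^2(B')}+\|F\|_{L^q(B')}\Big),
\]
where $\alpha>0$ and $C$ depend only on $N,q,\lambda_1,\lambda_2,B'$ and $B''$.
\end{teo}

\subsection{Approximation scheme}
Fix a local minimizer $U$ and a ball $B\Subset\Omega$. For an integer $k\ge 1$, define $G_{i,k}$ and $g_{i,k}$ by
\[
G_{i,k}''=\min\{g_i'',k\},\quad G_{i,k}(0)=G_{i,k}'(0)=0,\qquad g_{i,k}(t)=G_{i,k}(t)+\frac{t^2}{2\,k}.
\]
Thus $1/k\le g_{i,k}''\le k+1$. The functions $G_{i,k}$ are convex. Since $g_i''(t)\ge 1$ for $|t|\ge\delta$, they satisfy
\begin{equation}
\label{G}
\frac12\,(|t|-\delta)_+^2\le G_{i,k}(t)\nearrow g_i(t),\qquad \mbox{ as } k\to\infty.
\end{equation}
By the Direct Method, the functional
\[
\mathfrak{F}_k(v)=\sum_{i=1}^N\int_B g_{i,k}(v_{x_i})\,dx+\int_B f\,v\,dx
\]
has a minimizer $u_k$ in $U+W^{1,2}_0(B)$.

\begin{lm}[Regularity of the approximations]
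\label{lm:regularity}
The function $u=u_k$ belongs to $C^1(B)\cap W^{2,2}_{loc}(B)$. For every $j$ and every $\eta\in W^{1,2}(B)$ with compact support in $B$,
\begin{equation}
\label{differentiated}
\sum_{i=1}^N\int g_{i,k}''(u_{x_i})\,u_{x_j x_i}\,\eta_{x_i}\,dx=\int f\,\eta_{x_j}\,dx.
\end{equation}
\end{lm}
\begin{proof}
The function $u$ is a weak solution of $\sum_i (g_{i,k}'(u_{x_i}))_{x_i}=f$. Hence, on a ball $B'\Subset B$ and for $h$ small, the quotient $v=(u(\cdot+h\,e_j)-u)/h$ solves
\[
\sum_{i=1}^N (b_i\,v_{x_i})_{x_i}=(f_h)_{x_j},\qquad \mbox{ where } f_h(x)=\int_0^1 f(x+s\,h\,e_j)\,ds.
\]
Here $b_i$ is a difference quotient of $g_{i,k}'$, so that $1/k\le b_i\le k+1$. Moreover, $\|v\|_{L^2(B')}\le\|\nabla u\|_{L^2(B)}$ and $\|f_h\|_{L^q(B')}\le\|f\|_{L^q(B)}$. We apply Theorem \ref{teo:DGN} and let $h\to0$, to find that $u_{x_j}$ is continuous and belongs to $W^{1,2}_{loc}(B)$.
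\par
To get \eqref{differentiated}, test the equation for $u$ with $\eta_{x_j}$, where $\eta\in C^\infty_0(B)$, integrate by parts and conclude by density. The chain rule applies because $g_{i,k}'$ is Lipschitz and piecewise $C^1$, see \cite[Theorem 7.8]{GT}.
\end{proof}

The functional $\mathfrak{F}$ need not be strictly convex, so $u_k$ may not converge to $U$. The remedy, estimate \eqref{close} below, is the idea of \cite[Lemma 2.3]{BBJ}.

\begin{lm}[Convergence]
\label{lm:convergence}
The sequence $\{u_k\}$ is bounded in $W^{1,2}(B)$. If $\widetilde u$ is the weak limit of a subsequence, then
\begin{equation}
\label{close}
|\widetilde u_{x_i}-U_{x_i}|\le 2\,\delta_i,\qquad \mbox{ a.\,e. in } B,\ i=1,\dots,N.
\end{equation}
\end{lm}
\begin{proof}
By minimality and \eqref{G},
\[
\mathfrak{F}_k(u_k)\le\mathfrak{F}_k(U)\le\mathfrak{F}(U;B)+\frac1{2\,k}\int_B|\nabla U|^2\,dx.
\]
The bound in $W^{1,2}(B)$ follows from this, the lower bound in \eqref{G} and the Poincar\'e inequality for $u_k-U$. Since $G_{i,m}\le g_{i,k}$ for $k\ge m$, weak lower semicontinuity gives
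\[
\sum_{i=1}^N\int_B G_{i,m}(\widetilde u_{x_i})\,dx+\int_B f\,\widetilde u\,dx\le\mathfrak{F}(U;B),\qquad\mbox{ for every } m.
\]
By monotone convergence, $\mathfrak{F}(\widetilde u;B)\le\mathfrak{F}(U;B)$. In particular $\nabla\widetilde u\in L^p(B)$. As $\widetilde u-U$ has zero trace, it belongs to $W^{1,p}_0(B)$. The minimality of $U$ and convexity then give
\[
\mathfrak{F}(U;B)\le\mathfrak{F}\left(\frac{\widetilde u+U}{2};B\right)\le\frac{\mathfrak{F}(\widetilde u;B)+\mathfrak{F}(U;B)}{2}\le\mathfrak{F}(U;B).
\]
So equality holds, and for a.\,e. $x$ each $g_i$ is affine between $\widetilde u_{x_i}(x)$ and $U_{x_i}(x)$. Every nontrivial interval on which $g_i$ is affine lies in $[-\delta_i,\delta_i]$, whence \eqref{close}.
\end{proof}

\section{Local energy estimates for the normalized problem}
\label{sec:energy}

In this section $B_r=B_r(0)$ and $x=(x_1,x')\in\mathbb{R}\times\mathbb{R}^{N-1}$. We study a linear equation, to which \eqref{differentiated} will be reduced by scaling. Let $u\in C^1(B_1)\cap W^{2,2}(B_1)$ satisfy
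\begin{equation}
\label{linear}
\sum_{i=1}^N\int_{B_1} a_i\,u_{x_1x_i}\,\eta_{x_i}\,dx=\int_{B_1} f\,\eta_{x_1}\,dx,\qquad \mbox{ for every }\eta\in W^{1,2}_0(B_1).
\end{equation}
We assume that the $a_i$ are measurable and that, for some $K,\Lambda\ge 1$,
\begin{equation}
\label{hypotheses}
|\nabla u|\le K,\qquad 0\le a_i\le\Lambda,\qquad a_1\ge 1\ \mbox{ on } \{u_{x_1}>1/2\},\qquad \|f\|_{L^q(B_1)}\le 1.
\end{equation}
No positive lower bound is required for $a_2,\dots,a_N$. For $t\ge 1/2$ we set
\[
w_t=\big(u_{x_1}-4\,K\,|x|^2-t\big)_+,\qquad A_t=\{x\in B_1\,:\,w_t(x)>0\}.
\]
The paraboloid plays the role of a cut-off function. Indeed, by \eqref{hypotheses} we have $A_t\subset B_{1/2}$, so that $w_t\in W^{1,2}_0(B_1)$ and $|A_t|\le 1$. We also have $a_1\ge 1$ on $A_t$.

\subsection{A Caccioppoli-type inequality}

\begin{lm}
\label{lm:caccioppoli}
Under \eqref{linear} and \eqref{hypotheses}, for every $t\ge 1/2$ we have
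\begin{equation}
\label{caccioppoli}
\int_{B_1}|(w_t)_{x_1}|\,dx\le 6\,K\sqrt\Lambda\,|A_t|^{1-\frac1q}.
\end{equation}
\end{lm}
\begin{proof}
We take $\eta=w:=w_t$ in \eqref{linear}. Almost everywhere, $\nabla w=0$ outside $A_t$ and $u_{x_1x_i}=w_{x_i}+8\,K\,x_i$ on $A_t$. By Young's inequality and $|x|\le 1/2$ on $A_t$,
\[
\begin{split}
\sum_{i=1}^N\int a_i\,w_{x_i}^2\,dx&=-8\,K\sum_{i=1}^N\int_{A_t} a_i\,x_i\,w_{x_i}\,dx+\int_{A_t} f\,w_{x_1}\,dx\\
&\le\frac12\sum_{i=1}^N\int a_i\,w_{x_i}^2\,dx+8\,K^2\Lambda\,|A_t|+\frac14\int w_{x_1}^2\,dx+\int_{A_t}f^2\,dx.
\end{split}
\]
We absorb the first term on the right and keep only $i=1$ on the left. Since $a_1\ge1$ on $A_t$, we get
\[
\int w_{x_1}^2\,dx\le 32\,K^2\Lambda\,|A_t|+4\int_{A_t}f^2\,dx\le 36\,K^2\Lambda\,|A_t|^{1-\frac2q},
\]
by H\"older's inequality. The Cauchy--Schwarz inequality on $A_t$ gives \eqref{caccioppoli}.
\end{proof}

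\subsection{A Nash-type inequality}
The next lemma is the key point. It does not involve any equation.

\begin{lm}
\label{lm:nash}
Let $\varphi\in C^1(B_1)\cap W^{2,2}(B_1)$ with $|\nabla\varphi|\le L$. Suppose that $w=(\varphi_{x_1})_+$ vanishes outside $B_{1/2}$. Then, for a constant $C=C(N)$,
\begin{equation}
\label{nash}
\int_{B_1} w^2\,dx\le C\,L^{1-\frac1N}\left(\int_{B_1} w\,dx\right)^\frac1N\int_{B_1}|w_{x_1}|\,dx.
\end{equation}
\end{lm}
\begin{proof}
Fix $y\in\mathbb{R}^{N-1}$ and let $(a,b)$ be a connected component of the open set $\{s\,:\,w(s,y)>0\}$. The segment $[a,b]\times\{y\}$ lies in $\overline{B_{1/2}}$, thus
\[
H:=\int_a^b w(s,y)\,ds=\varphi(b,y)-\varphi(a,y)\in(0,L].
\]
If $|z-y|<H/(4\,L)$, the parallel segment $[a,b]\times\{z\}$ lies in $B_1$, and
\[
\int_a^b w(s,z)\,ds\ge\varphi(b,z)-\varphi(a,z)\ge H-2\,L\,|z-y|\ge\frac H2.
\]
We integrate over these $z$. If $\omega_{N-1}$ is the measure of the unit ball of $\mathbb{R}^{N-1}$, we find
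\[
\int_{B_1}w\,dx\ge\omega_{N-1}\left(\frac{H}{4\,L}\right)^{N-1}\frac H2,\qquad\mbox{ that is }\qquad H\le H_0:=C\,L^{1-\frac1N}\left(\int_{B_1}w\,dx\right)^\frac1N.
\]
For a.\,e. $y$ the function $w(\cdot,y)$ is absolutely continuous. It vanishes at $a$, hence
\[
\int_a^b w(s,y)^2\,ds\le H\,\max_{[a,b]}w(\cdot,y)\le H_0\int_a^b|w_{x_1}(s,y)|\,ds.
\]
Summing over the components and integrating in $y$, we obtain \eqref{nash}.
\end{proof}

\subsection{A lower bound}
We now show that $u_{x_1}$ cannot have a thin spike.

\begin{lm}
\label{lm:lower}
Assume \eqref{linear}, \eqref{hypotheses} and $u_{x_1}(0)=1$. Then
\[
\int_{B_1}|u_{x_1}|\,dx\ge c_0,\qquad\mbox{ for some } c_0=c_0(N,q,K,\Lambda)>0.
\]
\end{lm}
\begin{proof}
The positive constants $C,c$ below depend only on $N,q,K,\Lambda$. For $1/2\le t<1$, we set
\[
Y(t)=\int_{B_1}w_t\,dx=\int_t^\infty|A_s|\,ds.
\]
The function $Y$ is Lipschitz and $Y'(t)=-|A_t|$ for a.\,e. $t$. It is positive, because $w_t$ is continuous and $w_t(0)=1-t>0$. Observe that $w_t=(\varphi_{x_1})_+$, where
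\[
\varphi(x)=u(x)-4\,K\left(\frac{x_1^3}{3}+x_1\,|x'|^2\right)-t\,x_1,\qquad\mbox{ and }\qquad |\nabla\varphi|\le 8\,K\ \mbox{ in } B_1.
\]
The Cauchy--Schwarz inequality, \eqref{nash} and \eqref{caccioppoli} then give
\[
Y(t)^2\le|A_t|\int_{B_1}w_t^2\,dx\le C\,Y(t)^\frac1N\,|A_t|^{2-\frac1q}.
\]
In other words, for a.\,e. $t\in(1/2,1)$,
\[
-Y'(t)\ge c\,Y(t)^\theta,\qquad\mbox{ with }\quad\theta=\frac{2-1/N}{2-1/q}.
\]
{\it The assumption $q>N$ means exactly that $\theta<1$.} Therefore $(Y^{1-\theta})'\le-c\,(1-\theta)$, and an integration over $(1/2,1)$ gives $Y(1/2)^{1-\theta}\ge c\,(1-\theta)/2$. Since $w_{1/2}\le|u_{x_1}|$, the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

We first deduce the theorem from the uniform estimate of Proposition \ref{prop:lipschitz}, which is proved right afterwards.

\begin{proof}[Proof of the Main Theorem]
Let $x_0\in\Omega$ and choose $R>0$ with $B=B_{2R}(x_0)\Subset\Omega$. By Lemma \ref{lm:convergence}, the approximations $u_k$ are bounded in $W^{1,2}(B)$. By Proposition \ref{prop:lipschitz}, their gradients are then uniformly bounded in $B_{R/2}(x_0)$. This bound passes to the weak limit $\widetilde u$ of a subsequence. By \eqref{close}, $\nabla U$ is bounded in $B_{R/2}(x_0)$ as well.
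\end{proof}

\begin{prop}[Uniform Lipschitz estimate]
\label{prop:lipschitz}
There exists $C=C(N,p,q)$ such that for every $k\ge1$ and every pair of concentric balls $B_{R/2}\subset B_R\Subset B$,
\begin{equation}
\label{lipschitz}
\|\nabla u_k\|_{L^\infty(B_{R/2})}\le C\left[\fint_{B_R}|\nabla u_k|\,dx+\delta+R^{1-\frac Nq}\,\|f\|_{L^q(B_R)}\right].
\end{equation}
\end{prop}
\begin{proof}
We write $u=u_k$ and $d(x)=\mathrm{dist}(x,\partial B_R)$. By Lemma \ref{lm:regularity}, the maximum
\[
S=\max\Big\{d(x)^N\,|u_{x_i}(x)|\,:\,x\in\overline{B_R},\ i=1,\dots,N\Big\}
\]
is attained, at some point $y$ and for some index. Up to relabelling the coordinates and the $\delta_i$, this index is $1$. Since $|\nabla u|\le\sqrt N\,(2/R)^N S$ in $B_{R/2}$, it is enough to bound $S/R^N$ by the right-hand side of \eqref{lipschitz}. We may assume $S>0$, and we set
\[
M=|u_{x_1}(y)|,\qquad r=\frac{d(y)}2,\qquad\mbox{ so that }\quad S=(2\,r)^N M\le R^N M.
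\]
The required bound is immediate unless
\begin{equation}
\label{large}
M>4\,\delta+R^{1-\frac Nq}\,\|f\|_{L^q(B_R)},
\end{equation}
which we assume from now on. On $B_r(y)\subset B_R$ we have $d\ge r$. By the definition of $S$, this gives
\begin{equation}
\label{doubling}
|\nabla u|\le K\,M\quad\mbox{ in } B_r(y),\qquad\mbox{ with } K=2^N\sqrt N.
\end{equation}
Let $\sigma$ be the sign of $u_{x_1}(y)$ and let $\mu=\min\{(M/4)^{p-2},k\}\ge1$. For $x$ in the unit ball, we define
\[
\widehat u(x)=\frac{\sigma\,u(y+r\,x)}{r\,M},\qquad a_i(x)=\frac{g_{i,k}''(u_{x_i}(y+r\,x))}{\mu},\qquad\widehat f(x)=\frac{\sigma\,r\,f(y+r\,x)}{\mu\,M}.
\]
By \eqref{differentiated} with $j=1$, these functions satisfy \eqref{linear}, and $\widehat u_{x_1}(0)=1$. Let us check \eqref{hypotheses}. The bound $|\nabla\widehat u|\le K$ is \eqref{doubling}. The two conditions on the $a_i$ hold with $\Lambda=p\,(4\,K)^{p-2}$, by \eqref{large}, \eqref{doubling} and Lemma \ref{lm:g}. Finally, by \eqref{large},
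\[
\|\widehat f\|_{L^q(B_1(0))}=\frac{r^{1-\frac Nq}\,\|f\|_{L^q(B_r(y))}}{\mu\,M}\le1.
\]
Lemma \ref{lm:lower} therefore applies, with $c_0=c_0(N,p,q)$. Scaling back, we get
\[
c_0\,r^N M\le\int_{B_r(y)}|u_{x_1}|\,dx,\qquad\mbox{ and thus }\qquad S\le\frac{2^N}{c_0}\int_{B_R}|\nabla u|\,dx.
\]
This proves \eqref{lipschitz}.
\end{proof}

\begin{oss}[The assumption on $f$]
The Main Theorem fails for $q=N$, already for $p=2$ and $\delta_1=\dots=\delta_N=0$. Near the origin, the function $x_1\log\log(1/|x|)$ has unbounded gradient, while its Laplacian belongs to $L^N$. We do not address the borderline case of $f$ in the Lorentz space $L^{N,1}$.
\end{oss}

\appendix

\section{Two bounds on the functions $g_{i,k}$}
\label{sec:A}

\begin{lm}
\label{lm:g}
Let $M\ge4\,\delta$, $K\ge1$, $k\ge1$ and $\mu=\min\{(M/4)^{p-2},k\}$. Then, for $i=1,\dots,N$,
\[
g_{i,k}''(t)\ge\mu\quad\mbox{ if } |t|\ge M/2,\qquad\qquad g_{i,k}''(t)\le p\,(4\,K)^{p-2}\,\mu\quad\mbox{ if } |t|\le K\,M.
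\]
\end{lm}
\begin{proof}
Recall that $g_{i,k}''=\min\{g_i'',k\}+1/k$. If $|t|\ge M/2$, then $|t|-\delta_i\ge M/4$. Hence $g_i''(t)\ge(M/4)^{p-2}$, which gives the first bound. If $|t|\le K\,M$, then $g_i''(t)\le(p-1)\,(4\,K)^{p-2}\,(M/4)^{p-2}$. Hence
\[
\min\{g_i''(t),k\}\le(p-1)\,(4\,K)^{p-2}\,\mu.
\]
Adding $1/k\le1\le(4\,K)^{p-2}\,\mu$, we get the second bound.
\end{proof}

\end{document}
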